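\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\renewcommand{\qedsymbol}{$\blacksquare$}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{trace}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fM}{\mathfrak{M}}

\begin{document}
\title[A linear normal form for jets of $G$-structures]{On a linear normal form for jets of $G$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Mart\'{\i}nez Ontalba, Mu\~{n}oz Masqu\'{e} and Vald\'{e}s which presents the moduli of jets of certain $G$-structures as the orbit space of a $G$-module is given a short proof, based on two linear conditions on the Taylor series of a coframe.
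\end{abstract}
\maketitle

\section{Introduction}

Let $V=\mathbb{R}^n$, let $G\subset GL(V)$ be a closed subgroup with Lie algebra $\g$, and let $M$ be a smooth $n$-manifold. A frame at $p\in M$ is a linear isomorphism $u:V\to T_pM$. The group $G$ acts on the right on the bundle $FM$ of frames, and a \emph{$G$-structure} is a section $s$ of $FM/G\to M$. Parallelisms and Riemannian metrics are the cases $G=\{e\}$ and $G=O(n)$.

A local diffeomorphism $f$ moves frames by $u\mapsto Df\circ u$, and so carries $s$ to a $G$-structure $f_\star s$. The $r$-jet of $f_\star s$ at $f(p)$ depends only on $j^{r+1}_pf$ and $j^r_ps$. Hence the groupoid $J^{r+1}_{\mathrm{inv}}(M,M)$ of invertible $(r+1)$-jets acts on $J^r(FM/G)$, and the \emph{moduli spaces of jets of $G$-structures} are
\[
\fM^r_G(M)=J^r(FM/G)/J^{r+1}_{\mathrm{inv}}(M,M),\qquad
\fM^\infty_G(M)=\varprojlim\fM^r_G(M).
\]

Consider the $G$-equivariant map
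\[
\delta:V^\star\otimes\g\to{\textstyle\bigwedge^2}V^\star\otimes V,\qquad
\delta\tau(v,w)=\tau(v)w-\tau(w)v,
\]
whose kernel is the first prolongation $\g^{(1)}$. Our purpose is to give a simple proof of the following result of Mart\'{\i}nez Ontalba, Mu\~{n}oz Masqu\'{e} and Vald\'{e}s \cite{MMV}.

\begin{theorem}\label{main}
Suppose that $\g^{(1)}=0$ and that $\bigwedge^2V^\star\otimes V=\operatorname{im}\delta\oplus W$ for some $G$-submodule $W$. Then there is a projective system of finite dimensional $G$-modules $\bS^r$, $r\geq0$, with canonical isomorphisms
\[
\fM^r_G(M)\cong\bS^r/G
\]
which commute with the projections. They induce a canonical isomorphism $\fM^\infty_G(M)\cong\bS^\infty/G$, where $\bS^\infty=\varprojlim\bS^r$.
\end{theorem}

All these isomorphisms will be homeomorphisms, and for finite $r$ they will also identify the smooth invariant functions on the two sides.

The hypotheses provide each $G$-structure with a canonical linear connection \cite{B}, and the proof in \cite{MMV}, the only one we know for general $G$, is built on it. Jets are normalized there by means of geodesic coordinates and parallel frames. The normalized jets are cut out by nonlinear equations, so a linear structure has to be put on them afterwards, through an inductive construction of equivariant sections. Normal coordinates are also the tool of the related theorems on metrics \cite{E,GNS} and on linear connections \cite{GN}.

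We observe that \emph{the linear parts of those equations are already a complete normalization}. Their solutions form a $G$-module from the start, and Euler's identity shows that each framed jet is equivalent to exactly one of them. The connection, its exponential map, parallel transport and the equivariant sections are then unnecessary.

Normalizing one degree at a time, against a complement to the image of the linearized action, is the classical method of Poincar\'e and Dulac and of Chern and Moser \cite{CM}; a general formulation is in \cite[\S2.2]{S}. The closest use of it known to us is Zhitomirskii's appendix to \cite{S}, which treats parallelisms, metrics and conformal structures, the last two as frames up to gauge transformations. The modules that we use are those found in the last section of \cite{MMV}. No result of these papers is assumed below.

\section{Definition of the $G$-modules}

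This section contains the linear algebra of the proof. Let $P$ be the projection onto $\operatorname{im}\delta$ along $W$. The hypotheses of Theorem \ref{main} are needed only to have the homomorphism of $G$-modules
\[
\rho=\delta^{-1}\circ P:{\textstyle\bigwedge^2}V^\star\otimes V\to V^\star\otimes\g,
\qquad \rho\circ\delta=\mathrm{id}.
\]

We write $D$ for the ordinary derivative. A function $\alpha$ on $V$ with values in $\End(V)$ is the same thing as a $V$-valued $1$-form, and its exterior derivative is
\[
d\alpha(x)(v,w)=(\partial_v\alpha)(x)\,w-(\partial_w\alpha)(x)\,v .
\]
The group $G$ acts linearly on such functions by $(g\cdot\alpha)(x)=g\,\alpha(g^{-1}x)\,g^{-1}$.

Let $\cP^k(E)$ be the space of homogeneous polynomial maps $V\to E$ of degree $k$. For $k\geq1$, let $W^k\subset\cP^k(\End V)$ be the space of solutions of the linear equations
\begin{equation}\label{normal}
\alpha(x)\,x=0,\qquad \rho\bigl(d\alpha(x)\bigr)(x)=0\qquad(x\in V).
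\end{equation}
It is a $G$-submodule, because $d$ and $\rho$ are equivariant. We put
\[
\bS^r=W^1\oplus\cdots\oplus W^r,\qquad \bS^0=0,
\]
and take truncation of polynomials as the homomorphisms $\bS^{r+k}\to\bS^r$.

\begin{lemma}\label{linear}
For every $k\geq 1$ and $\alpha\in\cP^k(\End V)$ there is exactly one pair $(\xi,a)\in\cP^{k+1}(V)\times\cP^k(\g)$ such that $\alpha+D\xi+a\in W^k$. This pair depends linearly on $\alpha$.
\end{lemma}

\begin{proof}
We have $d(D\xi)=0$, and $da(x)=\delta(Da(x))$ with $Da(x)\in V^\star\otimes\g$. Euler's identity gives $D\xi(x)x=(k+1)\xi(x)$ and $\rho(da(x))(x)=Da(x)(x)=k\,a(x)$. So equations (\ref{normal}) for $\alpha+D\xi+a$ read
\[
\alpha(x)x+(k+1)\,\xi(x)+a(x)x=0,\qquad
\rho\bigl(d\alpha(x)\bigr)(x)+k\,a(x)=0 .
\]
The second one determines $a\in\cP^k(\g)$, and then the first determines $\xi\in\cP^{k+1}(V)$.
\end{proof}

\begin{remark}
In tensor notation, equations (\ref{normal}) are those of the spaces called $W^k$ in \cite[\S5]{MMV}, and the identity $\rho(da(x))(x)=k\,a(x)$ appears there in the proof of Lemma 5.1. (We follow the numbering of the arXiv version.)
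\end{remark}

\section{Normal form of a framed jet}

In this section we show that $\bS^r$ classifies $r$-jets of $G$-structures with a marked frame. We begin with the corresponding statement for coframes.

By a \emph{coframe} we mean a germ at $0$ of a smooth map $\theta:V\to GL(V)$ with $\theta(0)=I$. Its Taylor term of degree $k$ is denoted by $\theta_k$. Its pull-back by a germ of diffeomorphism $\psi$ of $(V,0)$ is $\psi^\star\theta=(\theta\circ\psi)\,D\psi$.

\begin{lemma}\label{triangular}
Given a coframe $\theta$ and $r\geq0$, there are unique polynomials
\[
\psi=\mathrm{id}+\xi_1+\cdots+\xi_r,\qquad a=a_1+\cdots+a_r,\qquad
\xi_k\in\cP^{k+1}(V),\ a_k\in\cP^k(\g),
\]
such that $(e^a\psi^\star\theta)_k\in W^k$ for $1\leq k\leq r$. They depend polynomially on $j^r_0\theta$.
\end{lemma}

\begin{proof}
Each of the three factors of $e^a\psi^\star\theta=e^a\,(\theta\circ\psi)\,D\psi$ has constant term $I$. The unknown $a_k$ first occurs in degree $k$, as the term $a_k$ of $e^a$. The unknown $\xi_k$ first occurs in degree $k$, as the term $D\xi_k$ of $D\psi$; it enters $\theta\circ\psi$ only in degrees greater than $k$. Hence
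\[
(e^a\psi^\star\theta)_k=Q_k+D\xi_k+a_k,
\]
where $Q_k\in\cP^k(\End V)$ depends polynomially on $\theta_1,\dots,\theta_k$ and on the pairs $(\xi_j,a_j)$ with $j<k$. Lemma \ref{linear} now determines $(\xi_k,a_k)$ for $k=1,\dots,r$ in turn.
\end{proof}

It remains to translate this lemma into the language of $G$-structures. As in \cite{MMV}, a \emph{framed $r$-jet} is a pair $(j^r_ps,u)$, where $u$ is a frame in the class $s(p)$. These pairs form a principal $G$-bundle $\cE^r(M)\to J^r(FM/G)$. Local diffeomorphisms act on them by $f_\star(j^r_ps,u)=(j^r_{f(p)}f_\star s,\,Df\circ u)$, and this action commutes with that of $G$.

Since $FV/G=V\times GL(V)/G$, a coframe $\theta$ defines a germ of $G$-structure $s_\theta(x)=\theta(x)^{-1}G$ and a framed jet $[\theta]=(j^r_0s_\theta,I)\in\cE^r(V)$. If $\psi(0)=0$, $D\psi(0)=I$ and $g\in G$, the definitions give at once
\begin{equation}\label{rules}
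\psi_\star[\psi^\star\theta]=[\theta],\qquad g_\star[\theta]=[g\cdot\theta]\,g,
\end{equation}
where in $g_\star$ we regard $g$ as a diffeomorphism of $V$. Moreover,
\begin{equation}\label{gauge}
[\theta']=[\theta]\iff j^r_0\theta'=j^r_0(e^a\theta)\ \text{ for some }
a\in\cP^1(\g)\oplus\cdots\oplus\cP^r(\g).
\end{equation}
To see this, fix a smooth local section $\lambda$ of $GL(V)\to GL(V)/G$ with $\lambda(G)=I$. Then $\theta=h\,(\lambda\circ s_\theta)^{-1}$ and $\theta'=h'\,(\lambda\circ s_{\theta'})^{-1}$, where $h,h'$ are $G$-valued and equal to $I$ at $0$. If $[\theta']=[\theta]$, then $j^r_0\theta'=j^r_0(h'h^{-1}\theta)$, and we take for $a$ the Taylor polynomial of $\log(h'h^{-1})$. The converse holds because $s_{e^a\theta}=s_\theta$.

Let $F^{r+1}M$ be the manifold of $(r+1)$-jets at $0$ of local diffeomorphisms from $V$ to $M$.

\begin{theorem}\label{slice}
The map
\[
\Phi^r:F^{r+1}M\times\bS^r\to\cE^r(M),\qquad
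\Phi^r(j^{r+1}_0f,\alpha)=f_\star[I+\alpha],
\]
is a diffeomorphism.
\end{theorem}

\begin{proof}
The map is clearly smooth. Let $z=(j^r_ps,u)$ be given. Choose a chart around $p$, and let $\varphi:(V,0)\to(M,p)$ be the germ which is affine in this chart and has $D\varphi(0)=u$. Then $z=\varphi_\star[\theta]$, where $\theta(x)$ is the inverse of the matrix $\lambda\bigl(((\varphi^{-1})_\star s)(x)\bigr)$.

The equation $f_\star[I+\alpha]=z$ forces $f(0)=p$ and $Df(0)=u$. Thus we may write $j^{r+1}_0f=j^{r+1}_0(\varphi\circ\psi)$, with a unique polynomial $\psi=\mathrm{id}+\xi_1+\cdots+\xi_r$, $\xi_k\in\cP^{k+1}(V)$. By (\ref{rules}) the equation becomes $[I+\alpha]=[\psi^\star\theta]$, and by (\ref{gauge}) this means that
\[
j^r_0(I+\alpha)=j^r_0(e^a\psi^\star\theta)\quad\text{for some }a=a_1+\cdots+a_r,\ a_k\in\cP^k(\g).
\]
By Lemma \ref{triangular} there is exactly one solution $(\psi,a,\alpha)$ with $\alpha\in\bS^r$, so $\Phi^r$ is bijective. The solution is polynomial in $j^r_0\theta$, and $\varphi$ and $j^r_0\theta$ are smooth functions of $z$ as long as $p$ stays in the chart. Hence the inverse is smooth.
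\end{proof}

\section{Description of the moduli spaces}

We can now divide by the two actions on $\cE^r(M)$ and pass to the limit. Afterwards we discuss the role of $W$ and compute some of the modules.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu^r:\cE^r(M)\to\bS^r$ be the second component of $(\Phi^r)^{-1}$. Under $\Phi^r$, the groupoid $J^{r+1}_{\mathrm{inv}}(M,M)$ acts on the factor $F^{r+1}M$ alone, and it does so transitively. Its orbits are therefore the fibers of $\nu^r$. By (\ref{rules}),
\[
\Phi^r(j^{r+1}_0f,\alpha)\,g=\Phi^r\bigl(j^{r+1}_0(f\circ g),\,g^{-1}\cdot\alpha\bigr),
\]
so that $\nu^r(zg)=g^{-1}\cdot\nu^r(z)$. Since $\cE^r(M)/G=J^r(FM/G)$, the map $\nu^r$ induces a bijection
\[
\fM^r_G(M)\cong\bS^r/G .
\]
It is canonical, as no chart enters the definition of $\Phi^r$, and it commutes with the projections, as $\Phi^r$ does. Both $\cE^r(M)\to J^r(FM/G)$ and $\nu^r$ are surjective submersions. So the two quotients carry the same topology and the same smooth functions, namely those induced from $\cE^r(M)$.

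We are left with showing that the natural continuous map
\[
\kappa:\bS^\infty/G\to\varprojlim\,(\bS^r/G)\cong\fM^\infty_G(M)
\]
is a homeomorphism. Given a compatible sequence of orbits, each one projects onto the previous one, so compatible representatives can be chosen one after another. Thus $\kappa$ is surjective.

Suppose that $\alpha=(\alpha_k)$ and $\beta=(\beta_k)$ in $\bS^\infty=\prod_kW^k$ have the same image. Then each of the sets
\[
Z_r=\{g\in\End(V)\mid g\,\alpha_k(x)=\beta_k(gx)\,g\ \text{ for all }x\in V,\ k\leq r\}
\]
meets $G$. They form a decreasing sequence of algebraic subsets of $\End(V)$, which is eventually constant by Hilbert's basis theorem. Hence some $g\in G$ lies in all of them, and $g\cdot\alpha=\beta$. Thus $\kappa$ is injective.

Finally, the basic open subset of $\bS^\infty$ lying over an open set $U\subset\bS^r$ is mapped onto the open subset of $\varprojlim(\bS^r/G)$ lying over $(G\cdot U)/G$. Thus $\kappa$ is open.
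\end{proof}

\begin{remark}
By Theorem \ref{slice} with $M=V$, the map $\nu^r$ identifies $\bS^r$, as a smooth $G$-manifold, with the space of framed $r$-jets at $0$ modulo $(r+1)$-jets of diffeomorphisms fixing $0$. That space is the one called $\bS^r$ in \cite{MMV}, and our isomorphisms become the ones considered there, which do not involve $W$. The module structure is also independent of $W$ up to isomorphism, since Lemma \ref{linear} gives
\[
W^k\cong\cP^k(\End V)\big/\bigl(D\cP^{k+1}(V)\oplus\cP^k(\g)\bigr).
\]
In particular,
\begin{equation}\label{dim}
\dim W^k=(n^2-\dim\g)\binom{n+k-1}{k}-n\binom{n+k}{k+1}.
\end{equation}
\end{remark}

The following examples recover descriptions given in \cite[\S5]{MMV}. In the last two we use that differentiating $\alpha(x)x=0$ gives, for $\alpha\in\cP^k(\End V)$,
\begin{equation}\label{radial}
(\partial_v\alpha)(x)\,x=-\alpha(x)v,\qquad d\alpha(x)(x,v)=(k+1)\,\alpha(x)v .
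\end{equation}

\begin{example}[Parallelisms]
For $G=\{e\}$ we have $\rho=0$, and $W^k$ is defined by $\alpha(x)x=0$ alone.
\end{example}

\begin{example}[Riemannian metrics]
For $G=O(n)$ the map $\delta$ is bijective, and
\[
2\langle\rho(T)(x)v,w\rangle=\langle T(x,v),w\rangle+\langle T(w,x),v\rangle+\langle T(w,v),x\rangle .
\]
Let $\alpha\in\cP^k(\End V)$ take symmetric values and satisfy $\alpha(x)x=0$, and put $T=d\alpha(x)$. By (\ref{radial}) the first two terms cancel and the third vanishes, so $\alpha\in W^k$. Counting equations, these $\alpha$ form a space of dimension at least (\ref{dim}), which must then be all of $W^k$. It is the space of normal tensors of order $k$ of \cite{E,GNS}.
\end{example}

\begin{example}[Scalar matrices]
For $G=\mathbb{R}^\star I$ and $n\geq2$, take for $W$ the tensors $T$ such that $\tr T(v,\cdot)=0$ for all $v$. Then $\rho(T)(v)=\frac{1}{n-1}\bigl(\tr T(v,\cdot)\bigr)I$. By (\ref{radial}), $W^k$ is defined by $\alpha(x)x=0$ and $\tr\alpha(x)=0$.
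\end{example}

\end{document}
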